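# A Short Proof of the Robust Optimality of the Second-price Auction under Mean Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller knows the range and the mean of each bidder's value, but neither the joint distribution nor what the bidders know about one another. Che (2022) showed that a second-price auction with a common random reserve has the best revenue guarantee among competitive mechanisms. We give an elementary proof for any number of bidders and any profile of means. The guarantee follows from one inequality between order statistics. The matching upper bound follows from one deviation, in which the strongest bidder rescales his quantile. The proof needs no case analysis, envelope theorem or virtual values.

## 1 Introduction

Since Myerson (1981), the usual way to prove an auction optimal has been to express revenue through the envelope formula and compute virtual values. When the value distribution is unknown, there is a second task: the proposed auction must be checked against every distribution that the seller considers possible.

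How much work do these tasks require when only means and a range are known? Che (2022) solved this problem for *competitive* mechanisms, which never award the good to a bidder whose value is clearly below a rival's. Our objective is a short, self-contained proof of his theorem.

We first obtain the optimal guarantee $\alpha$ as the root of a single equation. We then show that the auction earns at least $\alpha$, using the fact that any $k$ values sum to at most the highest value plus $k-1$ times the second highest. Finally, we show that no competitive mechanism earns more against the worst-case distribution. Under that distribution only one bidder can be charged. If his expected payment exceeded $\alpha$, he would gain by acting as though his quantile were larger by a fixed factor.

Che (2022) is the closest work. The theorem, both optimal strategies, the affine lower bound on revenue and the observation that low bidders cannot be charged are all his. What changes is the verification. He finds the active bidders by an iterative procedure, reduces the problem to those bidders, checks complementary slackness, and proves the affine bound in three cases. For the upper bound he applies the envelope theorem, exchanges two integrals, computes a virtual value, and cancels it against the rent of an atom. The three arguments above replace these steps. Koçyiğit et al. (2020) treat symmetric bidders and the narrower class of highest-bidder lotteries.

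Carrasco et al. (2018) solve the problem with one buyer. The fact that a price density proportional to $1/p$ makes revenue affine in the value is familiar from their work and from Bergemann and Schlag (2008), and we use it too. Bachrach et al. (2026) obtain random reserves when expected order statistics are known instead of individual means. The upper bound in their baseline model uses virtual values.

The single-buyer bound inside our proof is classical, since it follows from the optimality of posted prices (Myerson, 1981; Riley and Zeckhauser, 1983). We prove it directly, by a finite-difference form of the marginal-revenue calculation of Bulow and Roberts (1989). Related devices appear in Bergemann, Brooks and Morris (2017), who bound revenue with a one-parameter family of deviations, and in Hart and Nisan (2025), who rescale values to prove continuity of revenue.

Section 2 sets out the model. Section 3 describes the two strategies and states the guarantee. Section 4 gives the main theorem and then settles a discrepancy between Che's verbal and displayed definitions of a clearly low value. Section 5 concludes. The whole proof consists of Lemma 1, the construction in Section 3, and Appendices A.1 and A.2.

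## 2 Model

There is one good and there are $n\ge2$ bidders with quasilinear utility. The value profile $\mathbf v\in[0,1]^n$ has order statistics $v^{(1)}\ge v^{(2)}\ge\cdots$. A distribution $F$ of $\mathbf v$ is *feasible* if $\mathbb E_F[v_i]=m_i$ for all $i$, where $1>m_1\ge\dots\ge m_n>0$.

An information structure $I$ gives each bidder a type, consisting of his own value and an arbitrary signal. Under the *uninformed common-prior* structure $I_0$, the distribution $F$ is common knowledge and each bidder observes only his value.

A mechanism $M$ specifies an action set for each bidder and maps action profiles to winning probabilities and payments. Let $B(M,I,F)$ be the set of Bayes–Nash equilibria in which no type uses a weakly dominated action. Equilibrium requires that

- **(IC)** no type can raise his expected utility by changing his action;
- **(IR)** each type has nonnegative expected utility.

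These are the interim constraints used in Che's proof, and we need them only almost surely. Expected payments are assumed finite.

Write $\mathcal R(M,I,F)$ for the infimum of expected revenue over $B(M,I,F)$, with value $0$ if that set is empty. The *revenue guarantee* of $M$ is the infimum of $\mathcal R(M,I,F)$ over all $I$ and all feasible $F$.

## 3 Robustly Optimal Second-price Auction

### 3.1 Random reserve prices

The auction $S_G$ draws a reserve $p\sim G$ independently of the bids. The highest bidder wins if his bid exceeds $p$, with ties broken at random. He pays the larger of $p$ and the second-highest bid.

As usual, truthful bidding is weakly dominant, and every undominated profile yields the truthful outcome. Indeed, a bid $b\ne v_i$ does strictly worse than $v_i$ against a highest rival bid strictly between the two, unless $p\ge\max\{b,v_i\}$ almost surely. In that case the misreport affects nothing. Hence, for every $I$,

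$$
\mathcal R(S_G,I,F)=\mathbb E_F\big[\phi(\mathbf v;G)\big],
\qquad
\phi(\mathbf v;G)=\int\max\{v^{(2)},p\}\,\mathbf 1\{p<v^{(1)}\}\,dG(p).
\tag{1}
$$

### 3.2 The optimal strategies

**Lemma 1.** *Exactly one $\alpha\in(0,1)$ satisfies*

$$
\sum_{i=1}^n(m_i-\alpha)^+=\alpha\ln(1/\alpha),
\tag{2}
$$

*and $\alpha<m_1$.*

*Proof.* The function $f(a)=\sum_i(m_i-a)^++a\ln a$ is continuous and strictly convex on $[0,1]$, so it has at most two zeros. One is $a=1$. Another lies in $(0,m_1)$, because $f(0)>0>f(m_1)$. ∎

Let $k\ge1$ be the number of *active* bidders, those with $m_i>\alpha$. Put $D=k-1+\ln(1/\alpha)>0$. Then (2) reads

$$
m_1+\dots+m_k-\alpha=\alpha D.
\tag{3}
$$

Che defines $(k,\alpha)$ by (3) together with the requirement that exactly the first $k$ means exceed $\alpha$. By the uniqueness in Lemma 1, his constants and ours agree.

**Nature's strategy.** Select a bidder $J$ with

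$$
\mathbb P(J=i)=\theta_i=\frac{(m_i-\alpha)^+}{\alpha\ln(1/\alpha)}.
$$

These probabilities sum to one by (2). Independently draw a quantile $q$ uniformly from $(0,1)$. Let $F^*$ be the distribution of the profile

$$
v_J=w(q):=\min\{1,\alpha/q\},\qquad v_i=\min\{m_i,\alpha\}\quad(i\ne J).
$$

Thus $J$ is the only bidder whose value exceeds $\alpha$. His value has the equal-revenue distribution, with $\mathbb P(w>p)=\alpha/p$ for $\alpha\le p<1$.

Since $\mathbb E[w]=\alpha+\alpha\ln(1/\alpha)$, bidder $i$ has mean $\min\{m_i,\alpha\}+\theta_i\,\alpha\ln(1/\alpha)=m_i$. So $F^*$ is feasible.

**Seller's strategy.** Let $G^*$ have mass $(k-1)/D$ at zero and density $1/(Dp)$ on $[\alpha,1]$. Its total mass is one by the definition of $D$.

**Theorem 1.** *For every feasible $F$ and every $I$, $\ \mathcal R(S_{G^*},I,F)\ge\alpha$.*

*Proof.* See Appendix A.1. ∎

The two parts of $G^*$ have separate roles. Up to the factor $1/D$, the density collects at least the highest value less $\alpha$, and the atom collects $k-1$ copies of the second-highest value. Together they cover the sum of the active bidders' values less $\alpha$, and the seller knows the mean of that sum.

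## 4 Optimal Competitive Mechanism

Fix any distribution $F$ on $[0,1]^n$ and a value $v$ that bidder $i$ has with positive probability. Say that a rival $j$ *recognizes* $(i,v)$ if, almost surely, $v_j>v$ implies $v_i=v$. The type $(i,v)$ is *clearly low* if, given $v_i=v$, almost surely some rival who recognizes it has a value above $v$. As Che specifies, bidder $i$ need not know which rival this is.

A mechanism $M$ is *competitive* if, for every $F$, clearly low types win with probability zero in every equilibrium in $B(M,I_0,F)$. Denote this class by $\widehat{\mathcal M}$. It contains every $S_G$, since $S_G$ sells only to a bidder with the highest value.

**Theorem 2** (Che, 2022). *For every $M\in\widehat{\mathcal M}$, every feasible $F$ and every $I$,*

$$
\mathcal R(M,I_0,F^*)\ \le\ \mathcal R(S_{G^*},I_0,F^*)=\alpha\ \le\ \mathcal R(S_{G^*},I,F).
\tag{4}
$$

*In particular, $S_{G^*}$ maximizes the revenue guarantee over $\widehat{\mathcal M}$.*

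*Proof.* See Appendix A.2. ∎

The idea is to let the selected bidder act as though his quantile were $q/\lambda$ whenever $q<\lambda$, and to count his payoff as zero otherwise. This multiplies the frequency of each of his actions by $\lambda$, so it saves a fraction $1-\lambda$ of his expected payment. Each action is now taken by a type whose value is $1/\lambda$ times as large, so he loses no gross surplus except where values are capped at $1$. As $\lambda\to1$, the cap binds with probability $\alpha$, and this bounds his payment.

Taking $M=S_G$ in (4) also gives Che's Theorem 1, the saddle point among reserve-price distributions.

**A variant of the definition.** Our definition is the one that Che states in words and uses in his proof. His displayed formula asks for more: one *fixed* rival who recognizes $(i,v)$ must have the higher value almost surely. This makes fewer types clearly low and gives a larger class $\widetilde{\mathcal M}\supseteq\widehat{\mathcal M}$. The difference matters when $k\ge3$, because an active bidder with value $\alpha$ then has no such fixed rival under $F^*$.

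The auction is optimal in the larger class as well. Let $I_1$ add to $I_0$ a public announcement of who has the highest value.

**Corollary 1.** *For every $M\in\widetilde{\mathcal M}$, (4) holds with $I_1$ in place of $I_0$. Hence $S_{G^*}$ also maximizes the revenue guarantee over $\widetilde{\mathcal M}$.*

*Proof.* Let $F_j^*$ be $F^*$ conditioned on $J=j$, for $j\le k$. After the announcement of $j$, an equilibrium in $B(M,I_1,F^*)$ restricts to one in $B(M,I_0,F_j^*)$. Under $F_j^*$, each $i\ne j$ has a constant value below $v_j$, and so is clearly low with the fixed rival $j$. Thus only $J$ can win. The rest of Appendix A.2 applies unchanged. ∎

The following example, which no proof relies on, shows that (4) can fail on $\widetilde{\mathcal M}$ without the announcement.

**Example 1.** Take three bidders with equal means, a price $p\in(\alpha,1)$ and a small $\varepsilon>0$. Each bidder submits a bid $b_i$.

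- With probability $1-\varepsilon$, bidder 1 buys at $p$ if $b_1>p$. Failing that, bidder 2 buys at $\alpha-\varepsilon$ if $b_2>\alpha-\varepsilon$.
- With probability $\varepsilon$, a uniformly chosen bidder buys at a uniform price in $[0,1]$ if his bid exceeds it.

Each bidder also names a stake $z\in\mathbb R$ and a threshold $s$. The seller pays him $z(\mathbf 1\{b_j>s\}-\mathbf 1\{b_l>s\})$, where $j$ and $l$ are his rivals.

Truthful bidding is strictly optimal whatever the bets. Stakes are unbounded, so an equilibrium requires that almost every type regard all of his bets as fair. When that holds, truthful bids with zero stakes form an equilibrium. It is undominated, because swapping the rivals' bids reverses the sign of any bet.

Suppose $(i,v)$ is clearly low with a fixed rival $j$. Then the events $\{v_i=v\}$ and $\{v_j>v\}$ coincide almost surely. Fairness of $i$'s bet at threshold $v$ forces the third value above $v$ on this event. But $j$ observes the event and then has a sure bet. So no equilibrium exists for such a distribution, and the mechanism belongs to $\widetilde{\mathcal M}$.

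Under $(I_0,F^*)$, all bets are fair by symmetry. As $\varepsilon\to0$, revenue in every equilibrium tends to

$$
\frac\alpha3+\Big(1-\frac{\alpha}{3p}\Big)\alpha>\alpha .
$$

## 5 Conclusion

We have reduced Che's theorem to an inequality between order statistics and a change of variable in the incentive constraints. Neither step distinguishes symmetric from asymmetric means. Competitiveness is used only once, to ensure that nobody but the selected bidder wins under $F^*$.

## A Proofs

### A.1 Proof of Theorem 1

A zero reserve earns $v^{(2)}$, and a reserve $p<v^{(1)}$ earns at least $p$. So at every profile,

$$
D\,\phi(\mathbf v;G^*)\ \ge\ (k-1)v^{(2)}+\int_\alpha^1\mathbf 1\{p<v^{(1)}\}\,dp
\ \ge\ (k-1)v^{(2)}+v^{(1)}-\alpha
\ \ge\ v_1+\dots+v_k-\alpha .
$$

By (3), the right side has mean $\alpha D$ under every feasible $F$. The claim follows from (1). ∎

### A.2 Proof of Theorem 2

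Let $M\in\widehat{\mathcal M}$. We show that $\mathcal R(M,I_0,F^*)\le\alpha$. This is immediate if $B(M,I_0,F^*)$ is empty, so fix an equilibrium in it.

**The other bidders.** A bidder $i\ne J$ has the value $\min\{m_i,\alpha\}<v_J$. Every rival recognizes this type: an inactive bidder's value is constant, and an active bidder has value $\alpha$ whenever a rival's value exceeds $\alpha$. The type is therefore clearly low and never wins. By (IR), its expected payment is at most zero.

**The selected bidder.** Let $X(q)\in[0,1]$ and $T(q)$ be the winning probability and the expected payment of bidder $J$, conditional on $q$. Given $J$, his rivals' values are constants, so the distribution of their actions does not depend on $q$. Since $J$ is independent of $q$, averaging (IC) and (IR) over $J$ gives

$$
w(q)X(q)-T(q)\ \ge\ \max\{0,\ w(q)X(q')-T(q')\}\qquad\text{for } q,q'\in(0,1).
$$

Fix $\lambda\in(\alpha,1)$. Take $q'=q/\lambda$ when $q<\lambda$, and use the bound $0$ otherwise. Integrating,

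$$
\int_0^1(wX-T)\,dq
\ \ge\ \int_0^\lambda\big[w(q)X(q/\lambda)-T(q/\lambda)\big]\,dq
\ =\ \int_0^1\big(\min\{w,\lambda\}X-\lambda T\big)\,dq .
$$

The equality replaces $q$ by $\lambda q$ and uses $\lambda w(\lambda q)=\min\{w(q),\lambda\}$. Rearranging, and using $X\le1$ and $w\le1$,

$$
(1-\lambda)\int_0^1T\,dq\ \le\ \int_0^1(w-\lambda)^+X\,dq\ \le\ (1-\lambda)\,\mathbb P(w>\lambda)\ =\ (1-\lambda)\frac{\alpha}{\lambda}.
$$

Divide by $1-\lambda$ and let $\lambda\uparrow1$. The selected bidder pays at most $\alpha$ in expectation, so $\mathcal R(M,I_0,F^*)\le\alpha$.

This bound applies in particular to $M=S_{G^*}$. Together with Theorem 1 and the feasibility of $F^*$, it gives (4). Thus $S_{G^*}$ guarantees $\alpha$, and no competitive mechanism guarantees more. ∎
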